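# The classification of infinitely generated projective modules over noetherian rings of finite Krull dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the countably generated projective modules over every noetherian ring of finite Krull dimension, in terms of finitely generated projective modules over factor rings. We deduce a duality between countably generated projective left and right modules, and a complete numerical classification of the infinitely generated ones over $U(\mathfrak{sl}_2)$. We also construct a noetherian domain with no nontrivial idempotent ideals that has continuum many infinitely generated indecomposable projective modules.

## 1. Introduction

"Noetherian" means left and right noetherian, and Krull dimension is that of Gabriel and Rentschler. Projective modules are right modules unless stated otherwise.

Every projective module is a direct sum of countably generated ones [K], so the basic problem is to classify those. For a countably generated projective $R$-module $P$, put
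$$\mathcal F(P)=\{I\trianglelefteq R:\ P/PI\text{ is finitely generated}\}.$$

### Previous results

The following is known for noetherian $R$.

* Bass [B1] proved that $P$ is free if $\mathcal F(P)=\{R\}$. He deduced that infinitely generated projective modules over a connected commutative noetherian ring are free.
* Příhoda [P], building on Whitehead [W], treated the case where $\mathcal F(P)$ has a least element $I$. Such modules are called *fair-sized* or *relatively big*. They are classified by the idempotent ideal $I$ and the module $P/PI$. He gave a chain condition $(*)$ on ideals under which every $P$ is of this kind.
* Álvarez, Herbera and Příhoda [AHP] proved that this classification covers all right noetherian PI rings.
* Herbera and Příhoda [HP1] showed that it fails over enveloping algebras of semisimple Lie algebras, which have uncountably many countably generated projective modules that are not fair-sized. They wrote that "it looks really challenging to try to describe all projective modules over such rings".

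I know of no earlier classification of the modules that are not fair-sized, even over $U(\mathfrak{sl}_2)$.

### New results

A **filter** is a nonempty set $\mathcal F$ of ideals that is closed under products and under passing to larger ideals, and has a countable base.

A **tower** over $\mathcal F$ is an inverse system $M=(M_I)_{I\in\mathcal F}$ of finitely generated projective right $R/I$-modules whose transition maps induce isomorphisms $M_I/M_IJ\cong M_J$ for $I\subseteq J$. A **functional** on $M$ is a compatible family of $R$-linear maps $M_I\to R/I$.

The tower $M$ is **big** if it has functionals $\lambda_1,\lambda_2,\dots$ such that, for each $s$, a single ideal $K\in\mathcal F$ annihilates the cokernels of all the maps
$$(\lambda_1,\dots,\lambda_s):M_I\longrightarrow (R/I)^s\qquad(I\in\mathcal F).$$

Write $T(P)=(P/PI)_{I\in\mathcal F(P)}$.

**Theorem A.** *Let $R$ be a noetherian ring of finite left Krull dimension. Then $P\mapsto(\mathcal F(P),T(P))$ is a bijection from the isomorphism classes of countably generated projective right $R$-modules to the pairs consisting of a filter and an isomorphism class of big towers over it.*

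If a filter has a least element $I$, then $I=I^2$, a tower is just a finitely generated projective $R/I$-module, and bigness is automatic. This is Příhoda's case. Theorem A assumes no polynomial identity and no descending chain condition. It does not cover the one-sided noetherian or infinite-dimensional PI rings allowed in [AHP].

**Theorem B.** *Let $R$ be noetherian of finite left and right Krull dimension. The duality of finitely generated projective modules extends to an isomorphism between the monoids of isomorphism classes of countably generated projective right modules and left modules.*

For PI rings this is in [AHP]. It fails for some non-noetherian semilocal rings [HP2].

Let $U=U(\mathfrak{sl}_2(\mathbb C))$, let $L_n$ be its simple left module of dimension $n$, and put $r_n(P)=\dim_{\mathbb C}P\otimes_UL_n$.

**Theorem C.** *The map $P\mapsto(r_n(P))_{n\ge1}$ is a bijection from the isomorphism classes of countably generated, not finitely generated projective $U$-modules to the sequences in $\mathbb N_0\cup\{\infty\}$ with $r_n/n\to\infty$.*

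An indecomposable relatively big module is finitely generated [AHP], and I know of no earlier noetherian ring with an infinitely generated indecomposable projective module.

**Theorem D.** *There is a noetherian domain of finite Krull dimension with $2^{\aleph_0}$ pairwise non-isomorphic indecomposable projective modules that are not finitely generated. It can be chosen to be a finitely generated $\mathbb C$-algebra. Alternatively, it can be chosen to have no idempotent ideals other than $0$ and itself.*

Thus the absence of nontrivial idempotent ideals does not force infinitely generated projective modules to be free, as it does in Bass's commutative theorem.

In §§2–5, $R$ is noetherian of finite left Krull dimension $d$. Standard facts about noetherian rings can be found in [MR].

## 2. General position

The next lemma is a module version, with a cruder bound, of Stafford's theorem on absolute stable rank [S]. It is the only place where Krull dimension enters the proof of Theorem A. We set $\operatorname{Kdim}0=-1$.

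**Lemma 2.1.** *Let $N$ be a left module generated by $n$ elements, and $L$ a submodule with $\operatorname{Kdim}L<k$. Let $a_1,\dots,a_s\in N$ with $s\ge(n+1)k$. Then there are $b_i\in a_i+L$ such that every maximal submodule of $N$ containing all the $b_i$ contains $L$.*

*Proof.* We induct on $k$, the case $k=0$ being trivial.

Suppose that $L'\subseteq L$ and that the assertion holds for $(N/L',L/L')$ and for $(N,L')$. Then it holds for $(N,L)$. Indeed, first alter the $a_i$ by elements of $L$ using the former pair, and then by elements of $L'$ using the latter.

Now $L$ has a finite filtration with critical factors. So we may assume that $L$ is critical: it is nonzero, and each proper quotient has smaller Krull dimension.

Let $A=\operatorname{ann}L$. By uniform dimension, $(R/A)^{n+1}$ does not embed in $(R/A)^n$. Being projective over $R/A$, it therefore does not embed in $N/AN$. So there is a relation $\sum_{i\le n+1}r_ia_i\in AN$ with some $r_j\notin A$. Choose $y\in L$ with $r_jy\ne0$. Put $b_j=a_j+y$, and $b_i=a_i$ for the other $i\le n+1$.

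The submodule $B=AN+\sum_{i\le n+1}Rb_i$ contains $r_jy$. Hence $\operatorname{Kdim}(L+B)/B<k-1$. By induction, applied in $N/B$, we can choose the remaining $b_i$ so that every maximal submodule containing them and $B$ contains $L$.

Let $W$ be a maximal submodule containing all the $b_i$ but not $L$. Then $N/W$ is a quotient of $L$, so $AN\subseteq W$. Hence $B\subseteq W$, a contradiction. ∎

For an $n$-generated module $N$ we put $s(N)=(n+1)(d+1)$. This value of $s$ works for every $L$. We will often use the fact that if a product of ideals annihilates a simple module, then one of the factors does.

## 3. The tower of a projective module is big

Let $P$ be countably generated projective, and put $P^*=\operatorname{Hom}(P,R)$. For submodules $X\subseteq P$ and $\Lambda\subseteq P^*$, let $X^\perp\subseteq P^*$ and $\Lambda^\perp\subseteq P$ be their annihilators. Let $\langle\Lambda,X\rangle$ be the ideal spanned by the elements $\lambda(x)$.

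If $X$ and $\Lambda$ are finitely generated, then so are $P^*/X^\perp$ and $P/\Lambda^\perp$, since they embed in free modules of finite rank.

Part (a) of the next lemma is essentially contained in [P] and [HP1].

**Lemma 3.1.**

(a) *$\mathcal F(P)$ is a filter, and $I\in\mathcal F(P)$ implies $\bigcap_nI^n\in\mathcal F(P)$.*

(b) *If $X$ and $\Lambda$ are finitely generated, then $\langle X^\perp,\Lambda^\perp\rangle\in\mathcal F(P)$.*

*Proof.* For finitely generated $X$, put $I_X=\langle X^\perp,P\rangle$. Almost all the functionals of a dual basis vanish on $X$, so $I_X\in\mathcal F(P)$.

If $P=X+PI$, then $P=X+PI^n$ for all $n$, so $I_X\subseteq\bigcap_n I^n$. Letting $X$ run through a countable chain with union $P$, we obtain a descending base of $\mathcal F(P)$. Assertion (a) follows.

For (b), write $P=\Lambda^\perp+Y$ with $Y$ finitely generated. Then $I_{X+Y}\subseteq\langle X^\perp,\Lambda^\perp\rangle$. ∎

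**Lemma 3.2.** *Let $X\subseteq P$ and $\Lambda\subseteq P^*$ be finitely generated. There are sequences $\lambda_i\in X^\perp$ and $p_i\in\Lambda^\perp$ such that, for every $s$, each of the sets*
$$\{(\lambda_1(p),\dots,\lambda_s(p)):p\in\Lambda^\perp\},\qquad\{(\mu(p_1),\dots,\mu(p_s)):\mu\in X^\perp\}$$
*contains $K^{\oplus s}$ for some $K\in\mathcal F(P)$.*

*Proof.* Choose $\lambda_1\in X^\perp$ so that the right ideal $\lambda_1(\Lambda^\perp)$ is maximal among right ideals of this form. Choose a finitely generated $X_1\subseteq\Lambda^\perp$ with $\lambda_1(X_1)=\lambda_1(\Lambda^\perp)$.

For $\mu\in(X+X_1)^\perp$, the right ideal $(\lambda_1+\mu)(\Lambda^\perp)$ contains $\lambda_1(\Lambda^\perp)$, so the two are equal. Hence
$$\lambda_1(\Lambda^\perp)\supseteq\langle(X+X_1)^\perp,\Lambda^\perp\rangle\in\mathcal F(P).$$

Suppose that $\lambda_1,\dots,\lambda_s$ and $K$ have been found. Apply the preceding argument to $\Lambda'=\Lambda+\sum_{i\le s}R\lambda_i$. It gives $\lambda_{s+1}\in X^\perp$ with $\lambda_{s+1}(\Lambda'^\perp)\supseteq K'$ for some $K'\in\mathcal F(P)$. The image of $\Lambda^\perp$ in $R^{s+1}$ is a right submodule that contains $0\oplus K'$ and whose projection to $R^s$ contains $K^{\oplus s}$. It therefore contains $(KK')^{\oplus(s+1)}$.

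The construction of the $p_i$ is symmetric. Choose $p_1\in\Lambda^\perp$ with $X^\perp(p_1)$ maximal, and a finitely generated $\Lambda_1\subseteq X^\perp$ with $\Lambda_1(p_1)=X^\perp(p_1)$. As above, $X^\perp(p_1)\supseteq\langle X^\perp,(\Lambda+\Lambda_1)^\perp\rangle$. To obtain $p_{s+1}$, replace $X$ by $X+\sum_{i\le s}p_iR$. ∎

Taking $X=0$ and $\Lambda=0$ shows that $T(P)$ is big.

## 4. The tower determines the module

Put $\mathcal F=\mathcal F(P)$, and let $N$ be a finitely generated left module. For $u\in P\otimes N$ and $\lambda\in P^*$, write $\lambda(u)=(\lambda\otimes1)(u)\in N$.

The **content** of $u$ is the submodule $c(u)=P^*(u)$ of $N$. We call $u$ **full** if $c(u)=N$. By flatness, $P\otimes L\subseteq P\otimes N$ for $L\subseteq N$, and a dual basis shows that $u\in P\otimes c(u)$.

We write $u\equiv u'\pmod I$ if $u-u'\in P\otimes IN$. The map $P^*\to\operatorname{Hom}(P/PI,R/I)$ is onto, so the reduction of $u$ in $P/PI\otimes_{R/I}N/IN$ has content $(c(u)+IN)/IN$.

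**Lemma 4.1.** *There is $K\in\mathcal F$ with the following property. If $I\subseteq K$ is an ideal and $c(u)+IN=N$, then $u$ is congruent modulo $I$ to a full element.*

*Proof.* Let $s=s(N)$. By Lemma 3.2, choose $\lambda_i\in P^*$ and $K\in\mathcal F$ with $(\lambda_1,\dots,\lambda_s)(P)\supseteq K^{\oplus s}$.

By adding elements of $P\otimes IN$ to $u$, we can add arbitrary elements of $KIN$ to the $\lambda_i(u)$, independently of one another. Lemma 2.1 then gives $u'\equiv u\pmod I$ such that every maximal submodule containing $c(u')$ contains $KIN$. Such a submodule contains $I^2N$, and hence $IN$. But $c(u')+IN=N$, so there is no such submodule, and $u'$ is full. ∎

The next lemma is modelled on the transitivity argument behind Bass's cancellation theorem [B2]. Here $P$ may be indecomposable, so Lemma 3.2 takes the place of a free summand.

**Lemma 4.2.** *There is $I\in\mathcal F$ such that any two full elements of $P\otimes N$ that are congruent modulo $I$ lie in the same orbit of $\operatorname{Aut}(P)$.*

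*Proof.* Write $\sim$ for lying in the same orbit. For submodules $Z\subseteq P$ and $L\subseteq N$, let $Z\cdot L$ be the subgroup of $P\otimes N$ generated by the elements $z\otimes l$. If $\Theta\subseteq P^*$ is a submodule vanishing on $Z$, then
$$u\sim u+w\qquad\text{for all }w\in Z\cdot\Theta(u).\tag{1}$$
Indeed, if $w=\sum z_j\otimes\theta_j(u)$, then $\tau=\sum z_j\theta_j(-)$ satisfies $\tau^2=0$ and $(1+\tau)u=u+w$.

Let $s=s(N)$. Choose $\lambda_1,\dots,\lambda_s\in P^*$, an ideal $K\in\mathcal F$, and a finitely generated $X\subseteq P$ with
$$(\lambda_1,\dots,\lambda_s)(X)\supseteq K^{\oplus s}.$$
Choose a finitely generated $\Lambda\subseteq P^*$ that contains the $\lambda_i$, satisfies $\Lambda+X^\perp=P^*$, and maps onto $\operatorname{Hom}(P/PK,R/K)$. Choose a finitely generated $Y$ with $P=Y+\Lambda^\perp$.

Let $g_1,\dots,g_n$ generate $N$. Apply Lemma 3.2 to $Y$ and $\Lambda$, and put $z=\sum_{i\le n}p_i\otimes g_i$. Then
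$$z\in\Lambda^\perp\cdot N,\qquad Y^\perp(z)\supseteq IN\quad\text{for some }I\in\mathcal F.\tag{2}$$
We show that this $I$ works.

**Claim.** *Let $H$ be an ideal, and let $u$ be full with $\Lambda(u)+HN=N$. Then there is $v\sim u$ with $v\equiv u\pmod H$ and $\Lambda(v)=N$.*

Put $L=X^\perp(u)$. By (1), every $v\in u+X\cdot HL$ lies in the orbit of $u$, and so is full. It also satisfies $X^\perp(v)=L$ and $v\equiv u\pmod H$. Hence
$$\Lambda(v)+L=\Lambda(v)+KN=\Lambda(v)+HN=N.\tag{3}$$
The $\lambda_i(v)$ can be prescribed arbitrarily in the cosets $\lambda_i(u)+KHL$. By Lemma 2.1, choose $v$ so that every maximal submodule $W\supseteq\Lambda(v)$ contains $KHL$.

Suppose that such a $W$ exists. By (3), $L$ maps onto $N/W$, so $KH$ annihilates $N/W$. Thus $W$ contains $KN$ or $HN$, contrary to (3). This proves the claim.

Now let $u\equiv u'\pmod I$ be full. Apply the claim to $u$ with $H=R$, and apply the resulting automorphism to both elements. We may thus assume that $\Lambda(u)=N$.

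Then $\Lambda(u')+IN=N$. By the claim with $H=I$, we may also assume that $\Lambda(u')=N$, still with $u\equiv u'\pmod I$.

Modulo $\Lambda^\perp\cdot N$, write $u$ as $y\in Y\cdot N$, and $u'-u$ as $y'\in Y\cdot IN$. By (1) with $(Z,\Theta)=(\Lambda^\perp,\Lambda)$,
$$u\sim y+z,\qquad u'\sim y+y'+z.$$
Finally, $Y^\perp(y+z)\supseteq IN$ by (2). So (1) with $(Z,\Theta)=(Y,Y^\perp)$ gives $y+z\sim y+y'+z$. ∎

**Proof of injectivity in Theorem A.** Suppose that $\mathcal F(P)=\mathcal F(Q)=\mathcal F$ and $T(P)\cong T(Q)$. We use a back-and-forth argument.

Let $\psi:T(P)\to T(Q)$ be an isomorphism, $u\in P\otimes N$ and $v\in Q\otimes N$. Write $\psi u\equiv v\pmod I$ if $\psi_I\otimes1$ carries the reduction of $u$ to that of $v$. This implies $c(u)+IN=c(v)+IN$.

A tuple $\bar x\in P^n=P\otimes R^n$ is a full element of $P\otimes c(\bar x)$. Say that $\bar x\in P^n$ and $\bar y\in Q^n$ **match** if:

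1. they have the same content $N\subseteq R^n$; and
2. for every $I\in\mathcal F$ there is an isomorphism $\psi:T(P)\to T(Q)$ with $\psi\bar x\equiv\bar y\pmod I$, where the tuples are regarded as elements of $P\otimes N$ and $Q\otimes N$.

The empty tuples match. We show that if $\bar x$ and $\bar y$ match and $y\in Q$, then $(\bar x,x)$ and $(\bar y,y)$ match for some $x\in P$.

Put $v=(\bar y,y)$ and $N'=c(v)$. Projection to the first $n$ coordinates gives a surjection $\pi:N'\to N$. Take $I\in\mathcal F$ small enough for Lemma 4.1 applied to $N'$, and for Lemma 4.2 applied to both $N$ and $N'$. Choose $\psi$ with $\psi\bar x\equiv\bar y\pmod I$.

By Lemma 4.1 there is a full $u\in P\otimes N'$ with $\psi u\equiv v\pmod I$. Then $\pi u$ is full and $\pi u\equiv\bar x\pmod I$. So $\alpha(\pi u)=\bar x$ for some $\alpha\in\operatorname{Aut}(P)$. Replace $(u,\psi)$ by $(\alpha u,\psi\alpha^{-1})$. Then $u=(\bar x,x)$ for some $x$, and condition 1 holds for $u$ and $v$.

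Let $I'\in\mathcal F$ with $I'\subseteq I$. Lemma 4.1 gives a full $u'\in P\otimes N'$ with $\psi u'\equiv v\pmod{I'}$. Since $u'\equiv u\pmod I$, we have $u'=\beta u$ with $\beta\in\operatorname{Aut}(P)$. Thus $\psi\beta$ verifies condition 2 for $I'$, and $u$ and $v$ match.

Matching is symmetric in $P$ and $Q$. Extending alternately on the two sides, we obtain generating sequences $(x_i)$ of $P$ and $(y_i)$ of $Q$ whose initial segments all match. A relation $\sum_{i\le n}x_ir_i=0$ holds exactly when $\sum a_ir_i=0$ for all $(a_i)\in c(x_1,\dots,x_n)$. The same is true in $Q$. Hence $x_i\mapsto y_i$ defines an isomorphism $P\cong Q$. ∎

## 5. Every big tower occurs

Fix a big tower $M$ over a filter $\mathcal F$, with functionals $\lambda_1,\lambda_2,\dots$ as in the definition.

Put $\widehat M=\varprojlim M_I$. Since $\mathcal F$ has a countable base, $\widehat M\to M_J$ is onto; let $\widehat M(J)$ be its kernel. Define $\widehat R=\varprojlim R/I$ and $\widehat R(J)$ in the same way.

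Suppose that $K\in\mathcal F$ annihilates the cokernels of $\lambda=(\lambda_1,\dots,\lambda_s)$. Then
$$\lambda(\widehat M(J))\supseteq\widehat R(KJ)^{\oplus s}\qquad\text{for all }J\in\mathcal F.\tag{4}$$
To see this, take a base $J=J_0\supseteq J_1\supseteq\cdots$ of $\mathcal F$. For $I=KJ_{k+1}$ we have $\lambda(M_IJ_k)\supseteq(KJ_k/I)^{\oplus s}$. So for $r\in\widehat R(KJ_k)^{\oplus s}$ there is $x_k\in\widehat M(J_k)$ with $r-\lambda(x_k)\in\widehat R(KJ_{k+1})^{\oplus s}$. Iterating from $k=0$, the convergent series $\sum x_k$ gives a preimage.

The duals $M_I^*=\operatorname{Hom}(M_I,R/I)$ form a tower of left modules. A **marking** of a finitely generated left module $N$ is a compatible family of surjections $u_I:M_I^*\to N/IN$, for $I\in\mathcal F$.

**Lemma 5.1.** *Let $(N,u)$ be a marked module, $J\in\mathcal F$ and $t\ge1$. There are a marked module $(N',u')$, an integer $m\ge t$ and a map $\pi:R^m\to N$ such that:*

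(a) *$K^{\oplus m}\subseteq N'\subseteq R^m$ for some $K\in\mathcal F$;*

(b) *$\pi(N')=N$;*

(c) *$u'_J$ is an isomorphism, and $\pi u'_J=u_J$.*

*Proof.* Let $s=s(N)$, and let $K_0\in\mathcal F$ annihilate the cokernels of $(\lambda_1,\dots,\lambda_s)$. Condition (c) passes from smaller to larger $J$, so assume that $J\subseteq K_0$.

A tuple $v\in\widehat M^m$ defines evaluation maps $v_I:M_I^*\to(R/I)^m$ and rows $\lambda_i(v)\in\widehat R^m$.

Choose a surjection $R^n\to N$ and lift $u_J$ to a map $M_J^*\to(R/J)^n$. This lift is evaluation at an $n$-tuple of elements of $M_J$. Append generators of $M_J$ and zeros to get an $m$-tuple with $m\ge t$. Lift that tuple to $v\in\widehat M^m$, and extend the surjection by zero to $\pi:R^m\to N$. Then
$$v_J\text{ is injective},\qquad\pi v_J=u_J.\tag{5}$$
We will alter $v$ only by elements of $\widehat M(J)^m$, which preserves (5).

*First alteration.* Choose rows $a_1,\dots,a_s\in R^m$ with $a_i\equiv\lambda_i(v)$ modulo $K_0J$. By Lemma 2.1 with $L=K_0JN$, we can choose them so that
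$$\text{every maximal submodule of }N\text{ containing all }\pi(a_i),\ i\le s,\text{ contains }JN.\tag{6}$$
Here we use $J^2\subseteq K_0J$. By (4), applied to each entry of $v$, we can arrange that $\lambda_i(v)=a_i$ in $\widehat R^m$ for $i\le s$.

*Second alteration.* Keep $a_1,\dots,a_s$ fixed. Consider all choices of an integer $q\ge s$, rows $a_{s+1},\dots,a_q\in R^m$ and an alteration of $v$ such that $\lambda_i(v)=a_i$ in $\widehat R^m$ for all $i\le q$. Since $R^m$ is noetherian, we can make a choice for which $A=\sum_{i\le q}Ra_i$ is maximal.

By (4) for $q+1$ functionals, there is $K\in\mathcal F$ such that $\lambda_{q+1}(v)$ can be changed to any row in its class modulo $K$, without changing $\lambda_1(v),\dots,\lambda_q(v)$. Let $a\in R^m$ represent this class. By maximality, $a+K^{\oplus m}\subseteq A$. Hence $K^{\oplus m}\subseteq A$.

*The marked module.* Let $N'\subseteq R^m$ be the preimage of the image of $v_K$. Then $N'\supseteq A$, which gives (a). For $I\in\mathcal F$ with $I\subseteq K$, the image of $v_I$ contains $A/I^{\oplus m}$ and maps onto the image of $v_K$. So it equals $N'/I^{\oplus m}$.

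For arbitrary $I\in\mathcal F$ we have $(IK)^{\oplus m}\subseteq IN'$. The surjection
$$M_{IK}^*\xrightarrow{\ v_{IK}\ }N'/(IK)^{\oplus m}\longrightarrow N'/IN'$$
factors through $M_I^*$. These maps define a marking $u'$ of $N'$.

The composite of $u'_J$ with $N'/JN'\to(R/J)^m$ is $v_J$, so (5) gives (c). In particular, $\pi(N')+JN=N$. Since $\pi(N')$ contains the $\pi(a_i)$, (6) gives (b). ∎

**Proof of surjectivity in Theorem A.** Take a base $J_1\supseteq J_2\supseteq\cdots$ of $\mathcal F$. Start with $N_0=0$, and at step $k$ apply Lemma 5.1 with $J=J_k$ and $t=k$. We obtain marked modules $N_k$ and maps
$$\cdots\to F_{k+1}\to N_k\subseteq F_k\to N_{k-1}\subseteq F_{k-1}\to\cdots.$$
Here $F_k=R^{m_k}$ with $m_k\ge k$, the module $N_k$ contains $K_k^{\oplus m_k}$ for some $K_k\in\mathcal F$, and each $N_k\to N_{k-1}$ is onto.

As in [W], we construct $P$ as a direct limit of free modules:
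$$P=\varinjlim\operatorname{Hom}_R(F_k,R).$$
It is countably generated. For a right module $Y$ we have $\operatorname{Ext}^1(P,Y)=\varprojlim^1Y\otimes F_k$. For every $l>k$, the image of $Y\otimes F_l$ in $Y\otimes F_k$ equals that of $Y\otimes N_k$. So the Mittag-Leffler condition holds and this group vanishes. Hence $P$ is projective.

For every left module $Z$,
$$P\otimes Z=\varinjlim\operatorname{Hom}(F_k,Z)=\varinjlim\operatorname{Hom}(N_k,Z),\tag{7}$$
and the transition maps in the last limit are injective.

Let $I\in\mathcal F$. For large $k$, the markings give isomorphisms $M_I^*\cong N_k/IN_k$, compatible in $k$ by (c). Thus (7) gives $P/PI\cong M_I^{**}=M_I$, compatibly in $I$. In particular $\mathcal F\subseteq\mathcal F(P)$, and it remains to prove the reverse inclusion.

Let $\mathfrak p\in\mathcal F(P)$ be prime, and let $Z$ be the simple artinian quotient ring of $R/\mathfrak p$. Then $P\otimes Z$ has finite length over $Z$.

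Suppose that $K_k\not\subseteq\mathfrak p$. Then $K_k$ contains an element that is invertible in $Z$, so the restriction map $Z^{m_k}\to\operatorname{Hom}(N_k,Z)$ is injective. By (7), $Z^{m_k}$ embeds in $P\otimes Z$, which is impossible for large $k$. Hence $\mathfrak p$ contains some $K_k$, and $\mathfrak p\in\mathcal F$.

Every proper ideal contains a finite product of prime ideals containing it. Since $\mathcal F$ is closed under products, $\mathcal F(P)\subseteq\mathcal F$. This completes the proof of Theorem A. ∎

**Proof of Theorem B.** The dual of $T(P)$ is a tower of left modules over $\mathcal F(P)$. It is big: as functionals, take evaluation at the elements $p_i$ of Lemma 3.2.

By the left-hand version of Theorem A, there is a countably generated projective left module $P^\vee$, unique up to isomorphism, with this filter and tower. The same construction applies to left modules, and Theorem A shows that the two constructions are mutually inverse.

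We have $\mathcal F(P\oplus Q)=\mathcal F(P)\cap\mathcal F(Q)$, and $T(P\oplus Q)$ is the direct sum of the restricted towers. Hence $(P\oplus Q)^\vee\cong P^\vee\oplus Q^\vee$. If $P$ is finitely generated, then $0\in\mathcal F(P)$, so $P^\vee\cong P^*$. ∎

## 6. Enveloping algebras

Let $\mathfrak g$ be a complex semisimple Lie algebra, with finite-dimensional simple modules $L_\gamma$ for $\gamma\in\Gamma$. Put $r_\gamma(P)=\dim P\otimes_{U(\mathfrak g)}L_\gamma$.

**Theorem 6.1.** *The countably generated projective $U(\mathfrak g)$-modules $P$ for which $\mathcal F(P)$ consists of ideals of finite codimension are classified by the function $r(P):\Gamma\to\mathbb N_0\cup\{\infty\}$. A function $r$ occurs if and only if, for each $s$, we have $r_\gamma\ge s\dim L_\gamma$ for all but finitely many $\gamma$.*

*Proof.* The ring $U(\mathfrak g)$ is noetherian of finite Krull dimension. By Weyl's theorem, its ideals of finite codimension are the finite intersections of the ideals $\operatorname{ann}L_\gamma$, and the product of two such ideals is their intersection. Since $\Gamma$ is countable, filters of such ideals correspond to subsets $\Sigma\subseteq\Gamma$.

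A tower over such a filter is a family of finite-dimensional right $\operatorname{End}(L_\gamma)$-modules $M_\gamma$, for $\gamma\in\Sigma$. It is determined by the numbers $r_\gamma=\dim M_\gamma\otimes L_\gamma$. We record $\Sigma$ by putting $r_\gamma=\infty$ for $\gamma\notin\Sigma$. For the tower $T(P)$, this function is $r(P)$.

A functional is an arbitrary family of module maps $M_\gamma\to\operatorname{End}(L_\gamma)$. Bigness says that, for each $s$, the first $s$ functionals map $M_\gamma$ onto $\operatorname{End}(L_\gamma)^s$ for almost all $\gamma\in\Sigma$. This forces the stated inequalities.

Conversely, suppose that the inequalities hold. For each $\gamma\in\Sigma$, choose the $\gamma$-components of the functionals so that the first $\lfloor r_\gamma/\dim L_\gamma\rfloor$ of them are jointly surjective. This shows that the tower is big. Now apply Theorem A. ∎

Let $\mathsf E,\mathsf F,\mathsf H$ be the standard basis of $\mathfrak{sl}_2$. Put $\Omega=\mathsf H^2+2(\mathsf{EF}+\mathsf{FE})$ and $\mathfrak m_n=\operatorname{ann}_UL_n$. We use the following classical facts; see [D].

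* The prime ideals of $U$ are $0$, the ideals $(\Omega-c)$ for $c\in\mathbb C$, and the $\mathfrak m_n$.
* The ring $U/(\Omega-c)$ is a domain. It is simple unless $c=n^2-1$ with $n\ge1$. In that case the image of $\mathfrak m_n$ is its only nonzero proper ideal.
* We have $\bigcap_n\mathfrak m_n=0$. Since $U$ is a domain, this remains true when finitely many $n$ are omitted.

Also, $\bigcap_j(\Omega-c)^j=0$ by degree.

**Proof of Theorem C.** The module $P$ is finitely generated exactly when $0\in\mathcal F(P)$. If $0\notin\mathcal F(P)$, then Lemma 3.1(a) shows that no $(\Omega-c)$ lies in $\mathcal F(P)$. So every member of $\mathcal F(P)$ contains a finite product of ideals $\mathfrak m_n$, and has finite codimension. Theorem 6.1 now applies. ∎

## 7. Infinitely generated indecomposable projective modules

We prove Theorem D. Pullbacks were used to construct projective modules over semilocal rings in [HP2]. We combine this technique with Theorem C and with the "fuzzy sphere" (see [Ma]) and its Bott projector.

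### 7.1. The fuzzy sphere

Let $D$ be either of the rings
$$D_1=\mathbb C[t],\qquad D_2=\mathbb C[t]\big[(1-mt)^{-1}:m\in\mathbb Z,\ m\ne2\big].$$
Let $B$ be the $D$-algebra generated by $e,f,h$ with relations
$$[h,e]=2te,\quad[h,f]=-2tf,\quad[e,f]=th,\quad h^2+2(ef+fe)=1-t^2.$$
The first three relations define an enveloping algebra over $D$, in which the left side of the fourth is central. By the PBW theorem,
$$\operatorname{gr}B=D[e,f,h]/(h^2+4ef).$$
So $B$ is a domain and a free $D$-module.

The ring $B/tB=\mathbb C[e,f,h]/(h^2+4ef-1)$ is a commutative noetherian domain. If $\tau\ne0$ and $t-\tau$ is a nonunit of $D$, then $B/(t-\tau)B\cong U/(\Omega+1-\tau^{-2})$.

Freeness gives $\bigcap_j(t-\tau)^jB=0$ for each nonunit $t-\tau$. Together with Krull's intersection theorem in $B/tB$, this yields:

**(8)** *An idempotent ideal of $B$ is zero if it lies in a proper ideal of the form $(t-\tau)B$, or in a proper ideal containing $t$.*

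Define surjections
$$\epsilon:B\to\mathbb C,\qquad t,e,f\mapsto0,\quad h\mapsto1,$$
$$\sigma:B\to\operatorname{End}(L_2),\qquad t\mapsto\tfrac12,\quad(e,f,h)\mapsto\tfrac12(\mathsf E,\mathsf F,\mathsf H).$$
The relations show that
$$\theta=\begin{pmatrix}t+h&2f\\2e&t-h\end{pmatrix}$$
satisfies $\theta^2=1$. So $p=(1+\theta)/2$ is idempotent, and $G=pB^2$ is a projective right $B$-module. The complex matrices $\epsilon(p)$ and $\sigma(p)$ have traces $1$ and $3$. Hence
$$\dim G\otimes_B\mathbb C=1,\qquad\dim G\otimes_BL_2=3.\tag{9}$$

### 7.2. The ring

Put $S=B\otimes_{\mathbb C}U$. Extend $\epsilon$ and $\sigma$ to maps
$$\epsilon:S\to U,\qquad\sigma:S\to\operatorname{End}(L_2)\otimes U=M_2(U).$$
Let $\Delta:U\to M_2(U)$ be the algebra map sending $x\in\mathfrak{sl}_2$ to $x\otimes1+1\otimes x$. Define
$$R=\{s\in S:\ \sigma(s)=\Delta(\epsilon(s))\}.$$
This is the pullback of the surjection $(\epsilon,\sigma):S\to U\times M_2(U)$ along $(1,\Delta):U\to U\times M_2(U)$.

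Regard $L_n$ as an $R$-module through $\epsilon$, and put $L_0=0$. Regard $L_2\otimes L_n$ as an $S$-module through $\sigma$. By the Clebsch–Gordan formula,
$$L_2\otimes L_n\cong L_{n-1}\oplus L_{n+1}\quad\text{as }R\text{-modules}.\tag{10}$$

Filter $S$ by giving $D$ degree $0$, the elements $e,f,h$ degree $1$, and $\mathsf E,\mathsf F,\mathsf H$ degree $2$. Then $\operatorname{gr}S=(\operatorname{gr}B)[\mathsf E,\mathsf F,\mathsf H]$ is a commutative noetherian domain of dimension $6$.

The ring $R$ contains $\mathfrak k\otimes U$, where $\mathfrak k=B\cap\ker\epsilon\cap\ker\sigma$ has codimension $5$ in $B$. It also contains $\mathsf E+4te$, $\mathsf F+4tf$ and $\mathsf H+4th$. Thus $\operatorname{gr}R$ contains $\operatorname{gr}\mathfrak k$ and $\mathsf E,\mathsf F,\mathsf H$, so $\operatorname{gr}S$ is a finite module over $\operatorname{gr}R$.

By the Eakin–Nagata theorem, $\operatorname{gr}R$ is noetherian, and it has dimension $6$. Therefore $R$ is a noetherian domain of left and right Krull dimension at most $6$. If $D=D_1$, the Artin–Tate lemma shows that $\operatorname{gr}R$, and hence $R$, is a finitely generated $\mathbb C$-algebra.

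### 7.3. Idempotent ideals

Let $I$ be an idempotent ideal of $R$. Then $SIS$ is an idempotent ideal of $S$. Its image in $S/(B\otimes\mathfrak m_n)=M_n(B)$ is $M_n(I_n)$ for an idempotent ideal $I_n$ of $B$.

**Lemma 7.1.** *If $I$ annihilates $L_n$ for some $n\ge1$, then $I=0$.*

*Proof.* We have $\epsilon(I_n)=0$, so $I_n=0$ by (8). Thus $I\subseteq B\otimes\mathfrak m_n$, and $I$ annihilates $L_2\otimes L_n$. By (10), it annihilates $L_{n+1}$. By induction, $I\subseteq\bigcap_{m\ge n}B\otimes\mathfrak m_m=0$. ∎

**Lemma 7.2.** *If $D=D_2$ and $I\ne R$, then $I=0$.*

*Proof.* We first show that $SIS\ne S$. Let $J=\mathfrak k\otimes U$, a common ideal of $R$ and $S$ with $R/J=U$. If $SIS=S$, then $J^2=JSISJ\subseteq I$. Also $\epsilon(I)=\epsilon(SIS)=U$, so $I+J=R$. These two facts give $I=R$, a contradiction.

Choose a maximal ideal $\mathfrak M\supseteq SIS$ of $S$, and put $\mathfrak a=\mathfrak M\cap B$. All our algebras have countable dimension over $\mathbb C$, so their simple bimodules have only scalar endomorphisms. In particular, the centre of $S/\mathfrak M$ is $\mathbb C$, and $\mathfrak a$ contains some $t-\tau$. We determine $\mathfrak a$ in three cases.

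* Suppose that $\tau=0$. Then the image of $B$ is central in $S/\mathfrak M$, so $B/\mathfrak a=\mathbb C$.

* Suppose that $\tau\ne0,\frac12$. By the choice of $D_2$, the ring $B/(t-\tau)B$ is simple. So $\mathfrak a=(t-\tau)B$.

* Suppose that $\tau=\frac12$. We claim that $\mathfrak a=B\cap\ker\sigma$. Let $A=B/(t-\frac12)B$, with unique nonzero proper ideal $\mathfrak h$, and let $\overline{\mathfrak M}$ be the image of $\mathfrak M$ in $A\otimes U$. Assume that $\mathfrak h\otimes U\not\subseteq\overline{\mathfrak M}$. Since $\mathfrak h$ is a simple $A$-bimodule, $\overline{\mathfrak M}\cap(\mathfrak h\otimes U)=\mathfrak h\otimes V$ for a proper subspace $V$ of $U$. Then $\mathfrak h\overline{\mathfrak M}\subseteq\mathfrak h\otimes V$, so $\overline{\mathfrak M}\subseteq A\otimes V$ because $A$ is a domain. But $\overline{\mathfrak M}+\mathfrak h\otimes U=A\otimes U$ by maximality. Hence $(A/\mathfrak h)\otimes(U/V)=0$, which is absurd. This proves the claim.

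In each case $B/\mathfrak a$ is simple with centre $\mathbb C$. So the image of $SIS$ in $(B/\mathfrak a)\otimes U$ is $(B/\mathfrak a)\otimes I'$ for a proper idempotent ideal $I'$ of $U$. An idempotent ideal contained in some $(\Omega-c)$ is zero, so $I'\subseteq\mathfrak m_n$ for some $n$.

It follows that $I_n\subseteq\mathfrak a$. In the first two cases, $I_n=0$ by (8). So in all three cases $\sigma(I_n)=0$, and $I$ annihilates $L_2\otimes L_n$. By (10) and Lemma 7.1, $I=0$. ∎

### 7.4. The modules

Let $D$ be either $D_1$ or $D_2$, and choose any sequence $\eta_1,\eta_2,\dots$ in $\{0,1\}$. Put $r_0=0$ and $r_1=1$. For $n\ge1$ define
$$b_n=\lfloor r_n/2\rfloor+\eta_n,\qquad a_n=r_n-b_n,\qquad r_{n+1}=2r_n-r_{n-1}+b_n.$$
By induction, $r_n>r_{n-1}$, $a_n\ge0$ and $r_{n+1}\ge\frac32r_n$. Hence $a_n/n$ and $b_n/n$ tend to infinity. Moreover,
$$2a_n+3b_n=r_{n-1}+r_{n+1}.\tag{11}$$

By Theorem C there are countably generated projective $U$-modules $Q'$ and $Q''$ with invariants $(a_n)$ and $(b_n)$. Put
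$$Q=Q'\oplus Q'',\qquad X=(B\otimes_{\mathbb C}Q')\oplus(G\otimes_{\mathbb C}Q'').$$
Then $r_n(Q)=r_n$, the $S$-module $X$ is projective, and $X\otimes_SU\cong Q$ by (9).

Consider the countably generated projective $M_2(U)$-modules
$$X\otimes_SM_2(U)\qquad\text{and}\qquad Q\otimes_{U,\Delta}M_2(U).$$
By (9) and (10), their tensor products with $L_2\otimes L_n$ have dimensions $2a_n+3b_n$ and $r_{n-1}+r_{n+1}$. These agree by (11). They grow faster than linearly in $n$, so neither module is finitely generated. By Theorem C and Morita equivalence, the two modules are isomorphic.

We now use Milnor's patching theorem [Mi, §2]. It applies to a pullback of rings in which one of the two maps is surjective. It states that two projective modules, not necessarily finitely generated, that become isomorphic over the common target are induced from one projective module over the pullback. Applied to $X$ and $Q$, it gives a projective $R$-module $P$ with $P\otimes_RU\cong Q$.

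Thus $P$ is not finitely generated, and $\dim P\otimes_RL_n=r_n$. The sequence $(r_n)$ determines $(\eta_n)$, so we obtain $2^{\aleph_0}$ pairwise non-isomorphic modules $P$.

Finally, suppose that $P=P_1\oplus P_2$. Since $r_1=1$, one summand, say $P_2$, satisfies $P_2\otimes_RL_1=0$. Its trace ideal is then an idempotent ideal annihilating $L_1$. By Lemma 7.1 this ideal is zero, so $P_2=0$. Hence $P$ is indecomposable.

Taking $D=D_1$ gives the finitely generated algebra in Theorem D. By Lemma 7.2, taking $D=D_2$ gives the ring without nontrivial idempotent ideals. ∎
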